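# Colouring Hypergraphs by Random Priorities, and the Optimal Constant for Frugal Colouring

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a vertex $v$ of a hypergraph, let $\rho(v)$ be the probability that, in a uniformly random ordering of the vertices, $v$ is not the last vertex of any edge. We prove that lists of size $(1+\varepsilon)/\rho(v)$ suffice for a proper colouring, subject to a logarithmic lower bound on the list sizes. No condition on rank or codegrees is needed, and the leading constant is best possible. It follows that $r$-uniform hypergraphs of maximum degree $\Delta$ have list chromatic number at most $(1+o(1))\Delta^{1/(r-1)}/\Gamma(r/(r-1))$. For every $r\ge3$ this lowers the leading constant in the Erdős–Lovász bound and its refinements.

We also settle the asymptotics of the constant in the theorem of Hind, Molloy and Reed on frugal colouring. The largest $\beta$-frugal chromatic number of a graph of maximum degree $\Delta$ is $(\mathrm e+o(1))\Delta^{1+1/\beta}/\beta$ whenever $\beta$ and $\Delta^{1/\beta}/\beta$ tend to infinity. If $\Delta\to\infty$ first, the constant is $\mathrm e-\Theta(\log\beta/\beta)$. It was previously known to lie between $1$ and $\mathrm e+o(1)$.

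## 1 Introduction

The local lemma was introduced in the course of work on the following question.

> *How many colours are needed to colour a hypergraph of given maximum degree so that no edge is monochromatic?*

For graphs, the greedy algorithm gives the answer $\Delta+1$. For $r$-uniform hypergraphs of maximum degree $\Delta$, Erdős and Lovász [6] proved that $\lceil(4r\Delta)^{1/(r-1)}\rceil$ colours suffice. Complete hypergraphs show that the order of magnitude is correct for each fixed $r$. Much smaller bounds hold under sparsity assumptions. Without such assumptions, the best leading constant known to us for fixed $r$ is the following, where $\mathrm{ch}$ denotes the list chromatic number.

**Theorem 1.1** (Wanless and Wood [19]). *For $r\ge3$, every $r$-uniform hypergraph $H$ of maximum degree $\Delta\ge1$ satisfies*
$$\mathrm{ch}(H)\le\left\lceil\frac{r-1}{r-2}\big((r-2)\Delta\big)^{1/(r-1)}\right\rceil.$$

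More is known if only one independent set is wanted. Give the vertices independent uniform priorities in $[0,1]$, order them by increasing priority, and discard the last vertex of every edge. The remaining vertices form an independent set. Write $\rho(v)$ for the probability that $v$ remains. In an $r$-uniform hypergraph, Harris's inequality gives
$$\rho(v)\ge\int_0^1(1-t^{r-1})^{d(v)}\,dt .$$
Summing over $v$ recovers the independence bound of Caro and Tuza [3]. See Beame and Luby [2] and Shachnai and Srinivasan [17] for this procedure.

For $r=3$ the independent set has density at least about $0.886/\sqrt\Delta$, while Theorem 1.1 guarantees a colour class of density only about $0.5/\sqrt\Delta$. Our main result removes this discrepancy. It applies to every hypergraph and allows each vertex its own list size. Two vertices are *neighbours* if they are distinct and share an edge.

**Theorem 1.2.** *Let $0<\varepsilon\le1$ and $D\ge2$. Let $H$ be a hypergraph in which every vertex has at most $D$ neighbours. If $L$ is a list-assignment with*
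$$|L(v)|\ge\max\left\{\frac{1+\varepsilon}{\rho(v)},\ 7200\,\varepsilon^{-4}\log D\right\}$$
*for every vertex $v$, then $H$ has a proper $L$-colouring.*

Taking $r$ fixed and $n$ large in the next example shows that $1+\varepsilon$ cannot be replaced by a constant below $1$.

**Proposition 1.3.** *The complete $r$-uniform hypergraph on $n\ge r$ vertices has chromatic number $\lceil1/\rho(v)\rceil$, where $v$ is any vertex.*

*Proof.* A vertex remains exactly when it is among the first $r-1$, so $\rho(v)=(r-1)/n$. A set is independent exactly when it has at most $r-1$ vertices. ∎

#### Structure of the paper

Subsections 1.1 and 1.2 give the background and our results for uniform hypergraphs and for frugal colouring. Subsection 1.3 collects notation and standard tools. Section 2 outlines and then proves Theorem 1.2. Section 3 derives the two applications and constructs graphs that need many colours in a frugal colouring. Section 4 records what remains open.

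### 1.1 A step beyond the Erdős–Lovász bound

The question above is often inverted: given $q$, one asks which maximum degrees guarantee $q$-colourability. The bound of [6] allows $\Delta\le q^{r-1}/(4r)$, and Theorem 1.1 changes only the constant.

For fixed $q$ and large $r$, Cherkashin and Kozik [4] gained a factor of order $(r/\log r)^{(q-1)/q}$ using the random greedy colouring of Pluhár [16]. Kozik and Shabanov [14] reached $\Delta\le\alpha q^{r-1}$ with an absolute constant $\alpha>0$, provided any two edges share at most one vertex. We obtain a bound of this form for all hypergraphs once $q$ is polynomially large in $r$.

**Theorem 1.4.** *Let $H$ be an $r$-uniform hypergraph of maximum degree $\Delta$, where $r\ge2$.*

*(a) For fixed $r$, as $\Delta\to\infty$,*
$$\mathrm{ch}(H)\le(1+o(1))\frac{\Delta^{1/(r-1)}}{\Gamma\big(r/(r-1)\big)}.$$

*(b) There is an absolute constant $C$ such that $\mathrm{ch}(H)\le q$ for every integer $q\ge Cr^5\log r$ with $\Delta\le q^{r-1}/2$.*

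For $r=3$, part (a) replaces the constant $2$ of Theorem 1.1 by $2/\sqrt\pi<1.129$. Complete hypergraphs show that this constant cannot be less than $1/\sqrt2$. The theorem is proved in Subsection 3.1.

### 1.2 The constant in the Hind–Molloy–Reed theorem

A proper colouring of a graph is *$\beta$-frugal* if no colour appears more than $\beta$ times in any neighbourhood. Let $\chi_\beta(\Delta)$ be the least $q$ such that every graph of maximum degree at most $\Delta$ has a $\beta$-frugal $q$-colouring. Hind, Molloy and Reed introduced these colourings and found the order of $\chi_\beta(\Delta)$.

**Theorem 1.5** (Hind, Molloy and Reed [11]). *For every $\beta\ge1$ and all sufficiently large $\Delta$, we have $\chi_\beta(\Delta)\le\mathrm e^3\Delta^{1+1/\beta}/\beta$.*

A construction of Alon, presented in [11], shows that $\mathrm e^3$ cannot be replaced by a constant below $1/2$. This leaves the following problem.

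> *What is the best constant in Theorem 1.5?*

Kang and Müller [13] refined the analysis of Alon's construction, raising $1/2$ to $1-o(1)$ for each fixed $\beta$. In the other direction, Wanless and Wood [19] proved that, for all $\Delta>\beta\ge2$,
$$\chi_\beta(\Delta)\le\Delta+\left\lceil\frac{\beta}{\beta-1}\left((\beta-1)\Delta\binom{\Delta-1}{\beta}\right)^{1/\beta}\right\rceil. \tag{1}$$
This gives a constant that tends to $\mathrm e$ as $\beta$ grows, so a factor of $\mathrm e$ separates the two bounds.

Alon's graph is the point–hyperplane incidence graph of a projective space, in which any $\beta+1$ points have a common neighbour. The monochromatic sets that it forbids among the points therefore form a complete hypergraph. It turns out that this is not the worst case.

**Theorem 1.6.** *Uniformly over $\beta\ge2$, as $\Delta^{1/\beta}/\beta\to\infty$,*
$$\chi_\beta(\Delta)\ge(1-o(1))\frac{\Delta^{1+1/\beta}}{\big(165(\beta+1)^3\,\beta!\big)^{1/\beta}}.$$
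*The bound is attained by bipartite graphs.*

We have $\beta^\beta/\beta!>165(\beta+1)^3$ for $\beta\ge16$, so this improves on Alon's construction for all such $\beta$. Together with (1) and Stirling's formula, it identifies the constant.

**Corollary 1.7.** *If $\beta\to\infty$ and $\Delta^{1/\beta}/\beta\to\infty$, then*
$$\chi_\beta(\Delta)=(\mathrm e+o(1))\frac{\Delta^{1+1/\beta}}{\beta}.$$

Here $\beta$ may grow arbitrarily slowly compared with $\Delta$. Some restriction such as the second one is necessary: if $\Delta^{1/\beta}/\beta\to0$ and $\Delta\to\infty$, then (1) and the complete graph give $\chi_\beta(\Delta)=(1+o(1))\Delta$.

Theorem 1.2 also improves the leading constant of (1) for each individual $\beta$.

**Theorem 1.8.** *For fixed $\beta\ge2$, as $\Delta\to\infty$,*
$$\chi_\beta(\Delta)\le(1+o(1))\frac{\Delta^{1+1/\beta}}{(\beta!)^{1/\beta}\,\Gamma(1+1/\beta)}.$$
*The same bound holds for list colouring.*

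For $\beta=2$, the coefficient of $\Delta^{3/2}$ drops from $\sqrt2$ to $\sqrt{2/\pi}<0.798$, against the lower bound $1/2$.

Now let $c_\beta$ be any limit point of $\beta\chi_\beta(\Delta)/\Delta^{1+1/\beta}$ as $\Delta\to\infty$. Theorems 1.6 and 1.8 give
$$1-\left(\frac72+o(1)\right)\frac{\log\beta}{\beta}\ \le\ \frac{c_\beta}{\mathrm e}\ \le\ 1-\left(\frac12+o(1)\right)\frac{\log\beta}{\beta}$$
as $\beta\to\infty$. Thus $c_\beta=\mathrm e-\Theta(\log\beta/\beta)$. The two theorems are proved in Subsections 3.2 and 3.3.

### 1.3 Hypergraph notation and probabilistic tools

Hypergraphs are finite, and all their edges have at least two vertices. We write $V$ for the vertex set and $N(v)$ for the set of neighbours of $v$. A proper $L$-colouring gives each vertex $v$ a colour from the finite list $L(v)$ so that no edge is monochromatic. Logarithms are natural.

For $x\in[0,1]^{N(v)}$, let $R$ be the random subset of $N(v)$ that contains each $u$ independently with probability $x_u$. Define
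$$A_v(x)=\mathbb P\big[\,e\setminus\{v\}\not\subseteq R\text{ for every edge }e\ni v\,\big].$$
The function $A_v$ takes values in $[0,1]$, and it is affine and nonincreasing in each coordinate. Put $a_v(t)=A_v(t,\dots,t)$. Conditioning on the priority of $v$ shows that
$$\rho(v)=\int_0^1a_v(t)\,dt>0. \tag{2}$$
Harris's inequality states that decreasing events in a product measure are positively correlated. It gives
$$a_v(t)\ge\prod_{e\ni v}\big(1-t^{|e|-1}\big). \tag{3}$$

We need two further tools.

**The local lemma** ([6]). *Consider finitely many events, each of probability at most $p$ and each mutually independent of all but at most $d\ge1$ of the others. If $4pd\le1$, then with positive probability none occurs.*

**Finner's inequality** ([7]). *Let $(X_u)_{u\in U}$ be finitely many independent random variables. For each $S\subseteq U$, let $F_S$ be a bounded positive function of $(X_u)_{u\in S}$, and let $w_S\ge0$. If $\sum_{S\ni u}w_S=1$ for every $u\in U$, then*
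$$\mathbb E\prod_SF_S^{w_S}\le\prod_S(\mathbb EF_S)^{w_S}.$$

We also use the Chernoff bound $\mathbb P[X\ge(1+\eta)\mathbb EX]\le\exp(-\eta^2\mathbb EX/3)$ for binomial $X$ and $0<\eta\le1$.

## 2 Colouring hypergraphs by random priorities

Random orderings have been used for hypergraph colouring in [16, 4]. For graphs, random priorities were used to resolve colour conflicts by Pemmaraju and Srinivasan [15], and by Hurley, de Joannis de Verclos and Kang [12], who convert the resulting random independent set into a bound on the chromatic number. Our procedure uses non-uniform priorities and never uncolours a vertex. It has two steps.

1. Choose a linear order $\prec$ on $V$ and a *target* $\ell_v\ge1$ for each vertex $v$.
2. Colour the vertices greedily in this order, ensuring that each $v$ has at least $\ell_v$ available colours when its turn comes.

A vertex $u$ that meets its target and chooses uniformly receives any given colour with probability at most $1/\ell_u$. Accordingly, define $x^v\in[0,1]^{N(v)}$ by
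$$x^v_u=\begin{cases}1/\ell_u&\text{if }u\prec v,\\0&\text{otherwise.}\end{cases} \tag{4}$$
We show that Step 2 can be completed if $|L(v)|A_v(x^v)$ is slightly larger than $\ell_v$ for every $v$.

Step 1 must balance these requirements, since a large target at one vertex is harder to meet but helps its later neighbours. We draw the priority of $u$ from a density $g_u$, and let $\ell_u$ be the value of $g_u$ at that priority. The density then cancels against the factor $1/\ell_u$ in (4). Hence, if $v$ has priority $t$, each coordinate of $x^v$ has mean at most $t$, and $v$ can afford a target close to $|L(v)|a_v(t)$. By (2), there is a probability density below this function precisely when $|L(v)|\rho(v)\ge1$.

#### Structure of the proof

Lemma 2.2 in Subsection 2.1 carries out Step 1. Lemma 2.4 in Subsection 2.2 carries out Step 2, using a form of the local lemma that tolerates adaptive choices. They are combined in Subsection 2.3.

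### 2.1 Sampling priorities

Large codegrees can spoil the concentration of edge counts, but the function $A_v$ is concentrated regardless. The following is a weighted form of the tail bound for read-$k$ families of Gavinsky, Lovett, Saks and Srinivasan [9].

**Lemma 2.1.** *Let $A:[0,1]^U\to[0,1]$ be affine in each coordinate, and let $m\ge1$. Let $X=(X_u)_{u\in U}$ have independent coordinates with values in $[0,1/m]$, and put $\mu=\mathbb EA(X)$. For $0<\kappa<1$,*
$$\mathbb P[A(X)\le(1-\kappa)\mu]\le\exp(-\kappa^2m\mu/2).$$

*Proof.* For $S\subseteq U$, let $Y_S\in[0,1]$ be the value of $A$ at the vector with coordinates $mX_u$ on $S$ and $0$ elsewhere. Let
$$w_S=m\,(1/m)^{|S|}(1-1/m)^{|U\setminus S|}.$$
Then $\sum_{S\ni u}w_S=1$ for each $u$. Since $A$ is affine in each coordinate, $\sum_Sw_SY_S=mA(X)$.

For $y\in[0,1]$ we have $\mathrm e^{-\kappa y}\le1-(1-\mathrm e^{-\kappa})y$. Finner's inequality therefore yields
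$$\mathbb E\,\mathrm e^{-\kappa mA(X)}\le\prod_S\big(\mathbb E\,\mathrm e^{-\kappa Y_S}\big)^{w_S}\le\exp\big(-(1-\mathrm e^{-\kappa})m\mu\big).$$
The result follows from Markov's inequality and $1-\mathrm e^{-\kappa}\ge\kappa-\kappa^2/2$. ∎

**Lemma 2.2.** *Under the hypotheses of Theorem 1.2, put $m=1200\,\varepsilon^{-3}\log D$. There are a linear order $\prec$ on $V$ and real numbers $\ell_v\ge m$ such that the vectors in (4) satisfy*
$$|L(v)|\,A_v(x^v)\ge(1+\varepsilon/4)\,\ell_v\qquad\text{for every }v\in V.$$

*Proof.* Write $q_v=|L(v)|$. By (2) and the assumption $q_v\rho(v)\ge1+\varepsilon$, there is $\tau_v\in(0,1)$ such that
$$g_v(t)=\frac{q_v\,a_v(t)}{1+\varepsilon/2},\qquad0\le t\le\tau_v,$$
is a probability density on $[0,\tau_v]$.

**Claim 1.** *We have $a_v(t)\ge\varepsilon/4$ for all $t\in[0,\tau_v]$.*

*Proof.* Take independent random subsets of $N(v)$ with inclusion probabilities $s$ and $t$, where $s+t\le1$. Their union has inclusion probability $s+t-st$. If the union contains no set $e\setminus\{v\}$ with $e\ni v$, then neither subset does. Hence
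$$a_v(s+t)\le a_v(s+t-st)\le a_v(s)a_v(t).$$
It follows that $\int_{\tau_v}^1a_v\le a_v(\tau_v)\rho(v)$. On the other hand,
$$\int_{\tau_v}^1a_v=\rho(v)-\frac{1+\varepsilon/2}{q_v}\ge\rho(v)\left(1-\frac{1+\varepsilon/2}{1+\varepsilon}\right)\ge\frac\varepsilon4\rho(v).$$
So $a_v(\tau_v)\ge\varepsilon/4$, and the claim follows because $a_v$ is nonincreasing. ∎

Draw priorities $T_v$ independently with densities $g_v$. They are almost surely distinct. Let $u\prec v$ when $T_u<T_v$, and set $\ell_v=g_v(T_v)$. By Claim 1,
$$\ell_v\ge\varepsilon q_v/6\ge m.$$
Let $B_v$ be the event that $A_v(x^v)<(1-\varepsilon/6)\,a_v(T_v)$.

**Claim 2.** *We have $\mathbb P[B_v]\le D^{-4}$.*

*Proof.* Condition on $T_v=t$. The coordinates $x^v_u=\mathbf 1[T_u<t]/g_u(T_u)$ are independent and lie in $[0,1/m]$. Their means are
$$\mathbb E\,x^v_u=\int_0^{\min\{t,\tau_u\}}\frac{g_u(s)}{g_u(s)}\,ds\le t.$$
As $A_v$ is affine and nonincreasing in each coordinate,
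$$\mathbb EA_v(x^v)=A_v(\mathbb Ex^v)\ge a_v(t)\ge\varepsilon/4.$$
Lemma 2.1 with $\kappa=\varepsilon/6$ bounds the conditional probability of $B_v$ by $\exp(-\varepsilon^3m/288)\le D^{-4}$. ∎

The event $B_v$ is determined by the priorities on $N(v)\cup\{v\}$, so it is mutually independent of all but at most $D^2$ of the other events. Since $4D^{-4}D^2\le1$, the local lemma gives distinct priorities for which no $B_v$ occurs. For these priorities,
$$q_vA_v(x^v)\ge(1-\varepsilon/6)(1+\varepsilon/2)\,\ell_v\ge(1+\varepsilon/4)\,\ell_v$$
for every $v$, as required. ∎

### 2.2 One greedy pass

In a greedy colouring, the choice made at a vertex may depend on vertices arbitrarily far away, so the local lemma does not apply directly. We work with Shearer's polynomial [18] instead. Harvey, Srivastava and Vondrák [10] used this polynomial as a pessimistic estimator when fixing independent variables one at a time. We need a variant of their argument for supermartingales.

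Let $G$ be a graph on $V$, and let $f\in[0,\infty)^V$. For $S\subseteq V$, put
$$Z_S(f)=\sum_{\substack{I\subseteq S\\I\text{ independent in }G}}(-1)^{|I|}\prod_{v\in I}f_v.$$
Writing $N_G[v]$ for the closed neighbourhood, we have, for $v\in S$,
$$Z_S(f)=Z_{S\setminus\{v\}}(f)-f_v\,Z_{S\setminus N_G[v]}(f). \tag{5}$$
Call $f$ *safe* if $Z_S(f)>0$ for every $S\subseteq V$. Taking $S=\{v\}$ shows that a safe vector has $f_v<1$ for every $v$.

**Lemma 2.3.**

*(a) If $G$ has maximum degree at most $d$, where $d\ge1$, and $f_v\le1/(4d)$ for every $v$, then $f$ is safe.*

*(b) Let $f$ be safe and let $Q$ be a clique of $G$. Let $f'$ be a random nonnegative vector that takes finitely many values, agrees with $f$ outside $Q$, and satisfies $\mathbb Ef'_v\le f_v$ for $v\in Q$. Then some value of $f'$ is safe.*

*Proof.* (a) We show by induction on $|S|$ that $Z_S\ge(1-\frac1{2d})Z_{S\setminus\{v\}}>0$ for all $v\in S$. Note that $Z_\varnothing=1$. The induction hypothesis, applied at most $d$ times, gives
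$$Z_{S\setminus N_G[v]}\le\left(1-\tfrac1{2d}\right)^{-d}Z_{S\setminus\{v\}}\le2Z_{S\setminus\{v\}}.$$
Now (5) completes the step.

(b) An independent set contains at most one vertex of $Q$. Therefore
$$Z_V(f')=Z_{V\setminus Q}(f)-\sum_{v\in Q}f'_v\,Z_{V\setminus N_G[v]}(f). \tag{6}$$
Each factor $Z_{V\setminus N_G[v]}(f)$ is positive, so $\mathbb EZ_V(f')\ge Z_V(f)>0$. Fix a value $g$ of $f'$ with $Z_V(g)>0$.

For $\lambda\in[0,1]$, obtain $g^\lambda$ from $g$ by multiplying the coordinates in $Q$ by $\lambda$. The vector $g^0$ is safe, because $Z_S(g^0)=Z_{S\setminus Q}(f)$. By (6), $Z_V(g^\lambda)$ is affine in $\lambda$. It is positive at both endpoints, and hence on all of $[0,1]$.

Suppose that $g$ is not safe, and take the least $\lambda$ for which $g^\lambda$ is not safe. By continuity, all the values $Z_S(g^\lambda)$ are nonnegative and one of them is zero. Then (5) shows that $Z_S(g^\lambda)$ does not increase when a vertex is added to $S$. This forces $Z_V(g^\lambda)\le0$, a contradiction. ∎

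**Lemma 2.4.** *Let $0<\delta\le1$ and $D\ge2$. Let $H$ be a hypergraph in which every vertex has at most $D$ neighbours, and let $L$ be a list-assignment. Suppose that a linear order $\prec$ and real numbers $\ell_v\ge24\,\delta^{-2}\log D$ satisfy*
$$|L(v)|\,A_v(x^v)\ge(1+\delta)\,\ell_v\qquad\text{for every }v,$$
*with $x^v$ as in (4). Then $H$ has a proper $L$-colouring.*

*Proof.* Suppose that an initial segment of the order has been coloured. For $v\in V$ and $c\in L(v)$, define $x^{v,c}\in[0,1]^{N(v)}$ by
$$x^{v,c}_u=\begin{cases}1&\text{if }u\prec v\text{ and }u\text{ has colour }c,\\1/\ell_u&\text{if }u\prec v\text{ and }u\text{ is uncoloured},\\0&\text{otherwise.}\end{cases}$$
Put $\theta=\delta/3$ and
$$f_v=(1-\theta)^{-\ell_v}\prod_{c\in L(v)}\big(1-\theta A_v(x^{v,c})\big).$$

Let $G$ be the graph on $V$ in which two distinct vertices are adjacent if they have a common neighbour in $H$. Its maximum degree is at most $D^2$, and every set $N(u)$ is a clique of $G$. We colour the vertices in order, keeping $f$ safe for $G$ and creating no monochromatic edge.

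At the start, $x^{v,c}=x^v$ for every $c$. Since $-\log(1-\theta)\le\theta/(1-\theta)\le\theta(1+\delta/2)$, we have
$$f_v\le\exp\big(\theta(1+\delta/2)\ell_v-\theta(1+\delta)\ell_v\big)=\exp(-\delta^2\ell_v/6)\le D^{-4}\le\frac1{4D^2}.$$
So $f$ is safe by Lemma 2.3(a).

Now assume that $f$ is safe, and let $u$ be the first uncoloured vertex. Call $c\in L(u)$ *available* if giving $c$ to $u$ creates no monochromatic edge. All predecessors of $u$ are coloured, so $A_u(x^{u,c})$ equals $1$ if $c$ is available and $0$ otherwise. If $k$ colours are available, then $f_u=(1-\theta)^{k-\ell_u}$. As $f_u<1$, we get $k>\ell_u$.

Give $u$ a uniformly random available colour. Let $p_c\le1/\ell_u$ be the probability that this colour is $c$, and let $f'$ be the resulting vector. The coordinate $f_v$ can change only if $v\in N(u)$ and $u\prec v$.

Fix such a vertex $v$. For $c\in L(v)$, regard $1-\theta A_v(x^{v,c})$ as a function of the coordinate $\xi=x^{v,c}_u$ alone. It is positive, affine and nondecreasing on $[0,1]$. It therefore has the form $y_c(1+z_c\xi)$, with $y_c>0$ and $z_c\ge0$. Put $Y=(1-\theta)^{-\ell_v}\prod_{c\in L(v)}y_c$. Because $u$ receives exactly one colour,
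$$\mathbb Ef'_v=Y\Big(1+\sum_{c\in L(v)}p_cz_c\Big)\le Y\prod_{c\in L(v)}\Big(1+\frac{z_c}{\ell_u}\Big)=f_v.$$
By Lemma 2.3(b) with $Q=N(u)$, some available colour makes $f'$ safe. We assign that colour to $u$ and continue until every vertex is coloured. ∎

### 2.3 Proof of Theorem 1.2

Take the order and the targets from Lemma 2.2, and put $\delta=\varepsilon/4$. Then
$$\ell_v\ge1200\,\varepsilon^{-3}\log D\ge24\,\delta^{-2}\log D$$
for every $v$. Lemma 2.4 gives a proper $L$-colouring. ∎

## 3 Two applications of Theorem 1.2 and one construction

### 3.1 Proof of Theorem 1.4

We may assume that $\Delta\ge1$. Put $k=r-1$. By (2), (3) and the beta integral,
$$\rho(v)\ge\int_0^1(1-t^k)^\Delta\,dt=\frac{\Gamma(1+1/k)\,\Gamma(\Delta+1)}{\Gamma(\Delta+1+1/k)}\ge\frac{\Gamma(1+1/k)}{(\Delta+1)^{1/k}}. \tag{7}$$
The last step uses $\Gamma(x+s)\le x^s\Gamma(x)$ for $0\le s\le1$, a consequence of log-convexity.

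For (a), fix $\varepsilon\in(0,1]$ and take $D=r\Delta$. As $\log D=o(\Delta^{1/k})$, Theorem 1.2 shows that lists of size $\lceil(1+\varepsilon)(\Delta+1)^{1/k}/\Gamma(1+1/k)\rceil$ suffice for large $\Delta$. Since $\varepsilon$ was arbitrary, (a) follows.

For (b), recall that $\log\Gamma$ is convex and has derivative $-\gamma$ at $1$, where $\gamma$ is Euler's constant. Hence $\Gamma(1+1/k)^k\ge\mathrm e^{-\gamma}>0.56$. If $C$ is large, then $q\ge\max\{100,r\}$. Thus $\Delta+1\le0.51q^k$, and we may take $D=q^r$. With $\varepsilon=1/(20k)$, inequality (7) gives
$$\left(\frac{1+\varepsilon}{\rho(v)}\right)^k\le\frac{0.51\,\mathrm e^{1/20}}{0.56}\,q^k<q^k.$$
The remaining condition in Theorem 1.2 is $q\ge7200(20k)^4\,r\log q$. This holds for all $q\ge Cr^5\log r$ if $C$ is a sufficiently large absolute constant. ∎

### 3.2 Proof of Theorem 1.8

Let $G$ have maximum degree at most $\Delta$. Let $H$ be the hypergraph on $V(G)$ whose edges are the edges of $G$ and all $(\beta+1)$-subsets of neighbourhoods of $G$. The proper colourings of $H$ are exactly the $\beta$-frugal colourings of $G$.

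Each vertex has at most $\Delta^2$ neighbours in $H$. It lies in at most $\Delta$ edges of size $2$, and in at most $B=\Delta^{\beta+1}/\beta!$ edges of size $\beta+1$. Using (2), (3) and the substitution $t=yB^{-1/\beta}$, we obtain
$$B^{1/\beta}\rho(v)\ge\int_0^{B^{1/\beta}}\left(1-\frac{y}{B^{1/\beta}}\right)^{\Delta}\left(1-\frac{y^\beta}{B}\right)^{B}dy.$$
Since $\Delta/B^{1/\beta}\to0$, the integrand converges pointwise to $\mathrm e^{-y^\beta}$. By Fatou's lemma, the integral is at least $\Gamma(1+1/\beta)-o(1)$.

Finally, $\log\Delta=o(B^{1/\beta})$. So Theorem 1.2, with $D=\Delta^2$ and arbitrarily small fixed $\varepsilon$, shows that lists of size $(1+o(1))B^{1/\beta}/\Gamma(1+1/\beta)$ suffice. ∎

### 3.3 Proof of Theorem 1.6

Random graphs give lower bounds for frugal colouring that lose a factor of $(\log\Delta)^{1/\beta}$; see Chuet [5]. We avoid this loss by using randomness only on a template whose size depends on $\beta$ alone. We then blow up the template and place an affine version of Alon's construction [11] on each of its blocks.

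There is a precedent in Alon's use of Turán systems to beat complete hypergraphs of large uniformity [1], for which see also Frankl and Rödl [8]. Here the forbidden sets must in addition be grouped into large neighbourhoods.

Throughout this subsection, let
$$r=\beta+1\ge3,\qquad s=2r^2,\qquad h=15r^4,\qquad n=sh,\qquad K=60r^2\,r!.$$
A colour class in the blow-up may contain several copies of one template point. We therefore need an estimate for multisets. A *weighting* is a function $w:[n]\to\mathbb Z_{\ge0}$ with total $s$, and we write $w(B)=\sum_{i\in B}w(i)$.

**Lemma 3.1.** *Let $w$ be a weighting. If $B\subseteq[n]$ contains each element independently with probability $1/s$, then*
$$\mathbb P[w(B)\ge r]\ge\frac1{6r\cdot r!}.$$

*Proof.* If some element has weight at least $r$, then the probability is at least $1/s$, which suffices. So assume that all weights are below $r$. Let $U$ be the support of $w$, and note that $|U|\le s$.

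Draw $i_1,i_2,\dots$ independently, choosing $i$ with probability $w(i)/s$. Write $\sigma_a=w(i_1)+\dots+w(i_a)$, with $\sigma_0=0$, and stop at the first $j$ with $\sigma_j\ge r$. There are at most $r$ draws, and each repeats an earlier element with conditional probability at most $r/s$. Thus, with probability at least $1/2$, the stopped sequence has no repetition. Let $\mathcal S$ be the family of underlying sets of stopped sequences without repetition.

Consider one such sequence. The quotient $(\sigma_a+1)!/(\sigma_{a-1}+1)!$ is a product of $w(i_a)$ consecutive integers, each at least $a+1$. So it is at least $(a+1)2^{w(i_a)-1}\ge(a+1)w(i_a)$. Multiplying over $a<j$ gives
$$j!\prod_{a<j}w(i_a)\le(\sigma_{j-1}+1)!\le r!.$$
Since $w(i_j)<r$, every $S\in\mathcal S$ satisfies $|S|!\prod_{i\in S}w(i)\le r\cdot r!$. Summing over the possible orderings of each $S$, we find
$$\frac12\le\sum_{S\in\mathcal S}|S|!\prod_{i\in S}\frac{w(i)}s\le r\cdot r!\sum_{S\in\mathcal S}s^{-|S|}.$$

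The events $B\cap U=S$, for $S\in\mathcal S$, are disjoint, and each implies $w(B)\ge r$. Each has probability at least $s^{-|S|}(1-1/s)^{s-1}\ge s^{-|S|}/\mathrm e$. The lemma follows because $2\mathrm e<6$. ∎

**Lemma 3.2.** *There are sets $B_1,\dots,B_J\subseteq[n]$ with the following properties.*

1. *Each $B_j$ has at most $(1+1/r)h$ elements.*
2. *Each element of $[n]$ lies in $B_j$ for at most $K$ indices $j$.*
3. *For every weighting $w$ there is a $j$ with $w(B_j)\ge r$.*

*Proof.* Let $J=60r^4\,r!$, and choose the sets independently as in Lemma 3.1. For $r\ge3$ we have $n=30r^6\le\mathrm e^{4r}$ and $J\le\mathrm e^{3r^2}$.

Each $|B_j|$ is binomial with mean $h$. By the Chernoff bound, property 1 fails with probability at most $J\mathrm e^{-5r^2}\le\mathrm e^{-2r^2}$.

The number of sets containing a given element is binomial with mean $J/s=K/2$. So property 2 fails with probability at most $n\mathrm e^{-K/6}$.

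There are at most $n^s\le\mathrm e^{8r^3}$ weightings. By Lemma 3.1, each violates property 3 with probability at most $\exp(-J/(6r\cdot r!))=\mathrm e^{-10r^3}$. So property 3 fails with probability at most $\mathrm e^{-2r^3}$.

These three bounds sum to less than $1$. ∎

*Proof of Theorem 1.6.* We have $K=60(\beta+1)^3\beta!\le(64\beta)^\beta$, so $(\Delta/K)^{1/\beta}\to\infty$ uniformly in $\beta$. Let $p$ be the largest prime with $K(p+1)^\beta\le\Delta$. By the prime number theorem,
$$p=(1-o(1))(\Delta/K)^{1/\beta}.$$
Set
$$b=\left\lfloor\frac\Delta{p^\beta}\right\rfloor\ge K,\qquad M=\left\lfloor\frac{b\,p^r}{(1+1/r)h}\right\rfloor,\qquad P=[n]\times[M].$$

Take the sets of Lemma 3.2. By property 1, $|B_j\times[M]|\le bp^r$. Hence there is a map $\varphi_j:B_j\times[M]\to\mathbb F_p^r$ whose fibres all have size at most $b$.

Define a bipartite graph $G$ as follows. One side is $P$. The other side consists of the pairs $(j,\Pi)$, where $j\in[J]$ and $\Pi$ is an affine hyperplane of $\mathbb F_p^r$. The neighbourhood of $(j,\Pi)$ is $\varphi_j^{-1}(\Pi)$.

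A hyperplane has $p^\beta$ points, so $(j,\Pi)$ has degree at most $bp^\beta\le\Delta$. A point of $\mathbb F_p^r$ lies in $1+p+\dots+p^\beta\le(p+1)^\beta$ hyperplanes. By property 2, each vertex of $P$ therefore has degree at most $K(p+1)^\beta\le\Delta$. Thus $G$ has maximum degree at most $\Delta$.

Consider any $s$ vertices of $P$. Counting them by first coordinate gives a weighting, so by property 3 some $r$ of them lie in one set $B_j\times[M]$. Their images under $\varphi_j$ span an affine subspace of dimension at most $r-1$, which lies in some hyperplane $\Pi$. These $\beta+1$ vertices have the common neighbour $(j,\Pi)$.

Consequently, a $\beta$-frugal colouring of $G$ uses each colour fewer than $s$ times on $P$, and
$$\chi_\beta(\Delta)\ge|P|/s=hM.$$

It remains to estimate $hM$. Since $b\ge K$, we have $b\ge\Delta p^{-\beta}/(1+1/K)$. The quantity rounded down in the definition of $M$ is at least $Kp^r/(20r^4)\ge p$. Hence
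$$hM\ge\left(1-\frac1p\right)\frac{\Delta p}{(1+1/r)(1+1/K)}=(1-o(1))\frac{\Delta^{1+1/\beta}}{\big((1+1/r)^\beta(1+1/K)^\beta K\big)^{1/\beta}}.$$
Finally, $(1+1/r)^\beta\le\mathrm e$ and $(1+1/K)^\beta\le1.001$, and $1.001\cdot60\,\mathrm e<165$. This gives the stated bound. ∎

## 4 Conclusion

Up to a factor $1+\varepsilon$ and a logarithmic threshold, the independent set produced by random priorities can be converted without loss into a list colouring. This improves the general bound for uniform hypergraphs and the upper bound for frugal colouring. With the construction of Subsection 3.3, it determines both the limit of the frugal colouring constant and the order of the next term.

We have not determined the exact constant for any fixed $r\ge3$ or any fixed $\beta\ge2$. For $3$-uniform hypergraphs, the coefficient of $\sqrt\Delta$ now lies between $1/\sqrt2$ and $2/\sqrt\pi$. For $2$-frugal colouring, the coefficient of $\Delta^{3/2}$ lies between $1/2$ and $\sqrt{2/\pi}$. For growing $\beta$, the range left open is $\Delta^{1/\beta}=\Theta(\beta)$, where the two terms of (1) are comparable.

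We also do not know whether the error terms in Theorem 1.2 are needed. Is every hypergraph $L$-colourable whenever $|L(v)|\ge1/\rho(v)$ for all $v$? For graphs this is the greedy bound, since there $\rho(v)=1/(d(v)+1)$.
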